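\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\SOP{\textsc{Shortest Odd Path}}
\def\KDP{\textsc{Shortest $k$ Disjoint Paths}}
\def\TDP{\textsc{Shortest Two Disjoint Paths}}
\def\Link{\textsc{Link}}
\def\PPath{\textsc{ParityPath}}
\def\T{\mathcal{T}}
\def\NP{\mathsf{NP}}

\title{Odd Paths and Disjoint Paths in Conservative Graphs\\ with Few Negative Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An undirected edge-weighted graph is conservative if none of its cycles has negative weight; its negative edges then form a forest. Finding a shortest odd path between two vertices of such a graph is $\NP$-hard, and Jüttner et al.\ solved the case where the forest is a single tree. We give a deterministic algorithm that runs in $2^{O(c\log c)}n^{O(1)}$ time for a forest of $c$ trees. Here $c$ may even be replaced by the number of trees that an optimal path uses. Finding two openly disjoint $(s,t)$-paths of minimum total weight is a special case. We also show that one cannot go further. For every $k\ge3$, finding $k$ such paths is $\NP$-hard already for a single negative tree, which answers a question of Schlotter. The same holds for finding a shortest path under two parity constraints.
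\end{abstract}

\section{Introduction}

Two variants of the shortest path problem have classical solutions in undirected graphs with non-negative weights. A shortest path with an odd number of edges can be found by weighted matching~\cite{GP81}, and $k$ openly disjoint $(s,t)$-paths of minimum total weight can be found by a minimum-cost flow computation. Both reductions make two copies of each edge. They fail when an edge is negative, because its two copies form a negative cycle.

The natural setting for negative edges is that of \emph{conservative} weights, where no cycle of the graph has negative weight. Ordinary shortest paths can still be found in polynomial time~\cite[Section~29.2]{Schrijver}, and Lov\'asz asked whether the same is true for odd paths~\cite[Open Problem~27]{Schrijver}. Schlotter and Seb\H{o}~\cite{SS} proved that this problem is $\NP$-hard, and so is the problem of two disjoint paths.

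The negative edges of a conservative graph form a forest, and the number $c$ of its trees has since been studied as a parameter. Schlotter and Seb\H{o}~\cite{SS} find a shortest odd \emph{cycle} in $2^cO(n^4)$ time. For odd \emph{paths}, Jüttner et al.~\cite{JKMPSY} give a polynomial-time algorithm for $c=1$. They also give fixed-parameter algorithms for two other parameters, the matching number of the negative forest and the treewidth of the graph. To our knowledge, the complexity for $c=2$ was unknown. Their algorithm for $c=1$ calls a subroutine for two disjoint paths, a problem that Schlotter~\cite{Schlotter} solves in $O(n^{2c+9})$ time. Schlotter asks whether that problem is fixed-parameter tractable in $c$, and whether $k\ge3$ paths can be found in polynomial time for fixed $k$ and $c$.

\medskip\noindent
{\bf Our contribution.}
We study the following two problems.
\begin{center}
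\fbox{\parbox{14cm}{
Input: an undirected graph $G=(V,E)$, a conservative weight function $w\colon E\to\mathbb{R}$, and distinct vertices $s$ and $t$.\\[3pt]
\SOP: find an $(s,t)$-path of minimum weight among those with an odd number of edges.\\[3pt]
\KDP: find $k$ distinct $(s,t)$-paths of minimum total weight, no two of which share an inner vertex.
}}
\end{center}
A path \emph{uses} a negative tree if it contains one of its edges. Our main result bounds the running time in terms of the trees used by a solution, however many trees the graph has.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $(G,w,s,t)$ and an integer $\ell\geq 1$, runs in $2^{O(\ell\log\ell)}n^{O(1)}$ time and has the following property. If some odd $(s,t)$-path uses at most $\ell$ negative trees, then it returns an odd $(s,t)$-path that is at least as short as every such path. In particular, \SOP{} can be solved in $2^{O(c\log c)}n^{O(1)}$ time.
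\end{theorem}

One parity constraint can express several other requirements, including the one considered in~\cite{Schlotter}.

\begin{corollary}\label{cor:main}
In a conservative graph with $c$ negative trees, each of the following can be found in $2^{O(c\log c)}n^{O(1)}$ time:
\begin{description}
\item[(a)] a shortest $(s,t)$-path with an odd, or an even, number of edges in a given set $R\subseteq E$;
\item[(b)] a shortest odd, or even, cycle through a given vertex;
\item[(c)] an optimal solution of \TDP.
\end{description}
\end{corollary}

A third path, or a second parity constraint, changes the complexity completely.

\begin{theorem}\label{thm:hard}
The following problems are $\NP$-hard on conservative graphs whose negative edges form a single tree:
\begin{description}
\item[(a)] \KDP, for every fixed $k\ge3$;
\item[(b)] finding a shortest $(s,t)$-path with an odd number of edges in each of two given edge sets.
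\end{description}
One may assume in addition either that the tree has diameter four, or that all weights are $\pm1$.
\end{theorem}

Thus, unless $\mathsf{P}=\NP$, bounding $c$ makes \KDP{} tractable exactly for $k\le2$. The diameter in part~(a) cannot be lowered (Proposition~\ref{prop:cover}).

The proof of Theorem~\ref{thm:main} starts from the negative shortcuts of an optimal odd path. We show that they are nested like the rungs of a ladder, even when they belong to different trees. A dynamic program climbs this ladder. Its partial solutions are allowed to collide, as long as they share no negative edge, because the rung between them pays for the repair. The negative edges between two consecutive rungs form few subpaths, whose directions can be guessed from a small family. Parity matters only beyond the last rung.

Several ingredients have predecessors. Shortcuts, the combination of two path pairs at a negative tree, and dynamic programming along such a tree appear in~\cite{Schlotter}. Routing two disjoint paths to an odd cycle, and prescribing the parity of the position of each negative edge, appear in~\cite{JKMPSY}. We also use colour coding~\cite{AYZ}. Our hardness proof adds a hub vertex to the simulation of digraphs in~\cite{SS}. We do not rely on the algorithms of~\cite{Schlotter} or~\cite{JKMPSY} as subroutines.

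\medskip\noindent
{\bf Organization.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:structure} proves the gluing lemma and describes the ladder. Section~\ref{sec:algorithm} contains the algorithm and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hardness}, and Section~\ref{sec:conclusion} lists open questions.

\section{Notation}\label{sec:notation}

We write $[\ell]=\{1,\dots,\ell\}$, and $\Delta$ denotes symmetric difference. Graphs are simple, and $n=|V|$. Paths and cycles are treated as edge sets and are \emph{odd} or \emph{even} according to their number of edges. A single vertex is a path with no edges. If $P$ is a path or a tree, then $P[x,y]$ is the path in $P$ between $x$ and $y$. An edge set is \emph{Eulerian} if all its degrees are even. Such a set is a disjoint union of cycles, so its weight is non-negative.

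Let $E^-$ be the set of negative edges, and let $\T$ be the set of trees that they form. For $S\subseteq E^-$, let $G_S$ be the graph obtained from $G$ by deleting the negative edges outside $S$.

Let $x\ne y$ and $x'\ne y'$. A \emph{linkage} from $\{x,y\}$ to $\{x',y'\}$ consists of two vertex-disjoint paths that start in $\{x,y\}$ and end in $\{x',y'\}$. Both ways of pairing the ends are allowed. We identify a linkage with the union of its paths. A \emph{run} of a path or linkage is a maximal non-empty subpath consisting of negative edges. Each run lies in one tree of $\T$.

Additions and comparisons of weights have unit cost. We use the strongly polynomial algorithms for minimum-cost flows, minimum-weight perfect matchings, and shortest paths in conservative undirected graphs~\cite{Schrijver}. We also use two constructions of Naor, Schulman and Srinivasan~\cite{NSS}. For $r\le N$, each of the following families has size $2^{O(r)}\log N$ and can be built in $2^{O(r)}N^{O(1)}$ time:
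\begin{itemize}
\item a family of maps $[N]\to[r]$ such that every set of at most $r$ elements is mapped injectively by one of them;
\item a family of maps $[N]\to\{0,1\}$ whose restrictions to any $r$ elements include all $2^r$ patterns.
\end{itemize}

\section{Structural Observations}\label{sec:structure}

Section~\ref{sec:glue} shows how to combine partial solutions that may intersect. Section~\ref{sec:ladder} describes the shortcuts of an optimal path. Sections~\ref{sec:split} and~\ref{sec:between} show that these shortcuts cut the path into portions that can be computed separately.

\subsection{Gluing Along a Negative Path}\label{sec:glue}

\begin{lemma}\label{lem:glue}
Let $\rho$ be a path of negative edges with distinct ends $u$ and $v$, and let $Q$ be a linkage from $\{s,t\}$ to $\{u,v\}$. Let $W$ be a path or a cycle that contains $\rho$ and shares no negative edge with $Q$. Put $\beta=w(Q)+w(W\setminus\rho)$. In linear time we can find within $Q\cup W$
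\begin{description}
\item[(a)] a linkage of weight at most $\beta$ from $\{s,t\}$ to the ends of $W$, if $W$ is a path;
\item[(b)] an odd $(s,t)$-path of weight at most $\beta$, if $W$ is an odd cycle.
\end{description}
\end{lemma}

\begin{proof}
Follow the two paths of $Q$ from $s$ and $t$ until they first meet $W$, at $p$ and $q$ respectively. These vertices exist because $u,v\in V(W)$, and they are distinct. Let $Q'$ be the part of $Q$ traversed so far, and let $Q''=Q\setminus Q'$. The sets $Q''$ and $\rho$ are disjoint, and the vertices of odd degree in $J=Q''\cup\rho$ are exactly $p$ and $q$.

Let $B$ be any $(p,q)$-path in $W$. Then $J\Delta B$ is Eulerian, so $w(J)+w(B)\ge2w(J\cap B)$. Every negative edge of $J\cap B$ belongs to $\rho$, so $w(J\cap B)\ge w(\rho)$. Hence $w(Q'')+w(B)\ge w(\rho)$, and therefore
\[
w\bigl(Q'\cup(W\setminus B)\bigr)=w(Q)+w(W)-w(Q'')-w(B)\le\beta .
\]
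The two paths of $Q'$ meet $W$ only in $p$ and $q$. If $W$ is a path, then $Q'\cup(W\setminus B)$ is thus a linkage as required in~(a). If $W$ is an odd cycle, then $Q'\cup(W\setminus B)$ is an $(s,t)$-path for both choices of $B$, and the two resulting paths have different parities.
\end{proof}

\subsection{The Ladder of an Optimal Path}\label{sec:ladder}

For the rest of Section~\ref{sec:structure}, let $P$ have minimum weight among the odd $(s,t)$-paths that use at most $\ell$ trees. Let $F$ be the forest consisting of the trees used by $P$. Then $P$ is a shortest odd $(s,t)$-path in $G_F$. We order $V(P)$ from $s$ to $t$.

\begin{definition}[\bf Rung]
A \emph{rung} is a non-empty path $\rho$ in $F$ that has both ends on $P$, has no inner vertex on $P$, and contains no edge of $P$. Its \emph{span} is the subpath of $P$ between its ends. The cycle formed by $\rho$ and its span is denoted by $K(\rho)$.
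\end{definition}

\begin{observation}\label{obs:rung}
A path in $F$ that joins two distinct vertices of $P$ and has no inner vertex on $P$ is either a single edge of $P$ or a rung.
\end{observation}

\begin{lemma}\label{lem:ladder}
The rungs have the following properties.
\begin{description}
\item[(a)] For every rung $\rho$, the cycle $K(\rho)$ is odd and the span of $\rho$ has positive weight.
\item[(b)] Two distinct rungs have no common inner vertex, and hence no common edge.
\item[(c)] Of the spans of any two rungs, one contains the other.
\end{description}
\end{lemma}

\begin{proof}
(a) The span has positive weight since $w(K(\rho))\ge0>w(\rho)$. So $P\Delta K(\rho)$ is an $(s,t)$-path in $G_F$ that is shorter than $P$. It must be even, which means that $K(\rho)$ is odd.

(b) Suppose that two distinct rungs share an inner vertex. The component of $F-V(P)$ containing it is then adjacent in $F$ to three vertices of $P$. Any two of these are the ends of a rung, which gives three odd cycles by~(a). But every edge lies on an even number of these three cycles, a contradiction.

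(c) Otherwise there are rungs $\rho$ and $\rho'$ with ends $u<v$ and $u'<v'$ such that $u<u'$ and $v<v'$. Consider the walk
\[
P[s,u],\quad \rho,\quad P[v,u'],\quad \rho',\quad P[v',t],
\]
where $P[v,u']$ is traversed backwards if $u'<v$. By~(b) it is a path. Its edge set is $P\Delta D$ for the Eulerian set $D=K(\rho)\Delta K(\rho')$. By~(a) this path is odd. Its weight is
\[
w(P)-w(D)+2w(\rho)+2w(\rho')<w(P),
\]
contradicting the choice of $P$.
\end{proof}

Since $F$ is a forest, distinct rungs have distinct spans. We can therefore number the rungs as $\rho_1,\dots,\rho_m$, with ends $u_i$ and $v_i$, so that
\[
s=u_0\le u_1\le\dots\le u_m<v_m\le\dots\le v_1\le v_0=t .
\]
Let $T_i$ be the tree containing $\rho_i$. We think of $P$ as a ladder with two sides, climbed simultaneously from $s$ and from $t$.

\subsection{Splitting the Negative Edges at a Rung}\label{sec:split}

To apply Lemma~\ref{lem:glue} at a rung, we must divide the negative edges between the portions before and after it. We show that for suitable rungs there are few possibilities for this division.

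A \emph{colouring} is a map $\chi\colon\T\to[\ell]$. Edges and runs inherit the colour of their tree. Fix a colouring $\chi$.

\begin{definition}[\bf State]
Let $u$ and $v$ be distinct vertices of a tree $T\in\T$. For $x\in\{u,v\}$, a \emph{branch at $x$} is a component of $T-x$ that does not contain the other vertex of $\{u,v\}$. The \emph{edges of the branch} are the edges of $T$ with at least one end in it. A \emph{state} is a triple $\sigma=(u,v,S)$, where $S\subseteq E^-$ is the union of
\begin{itemize}
\item all trees whose colour lies in some set $A\subseteq[\ell]\setminus\{\chi(T)\}$, and
\item for each $x\in\{u,v\}$, the edges of at most one, or of all but at most one, of the branches at $x$.
\end{itemize}
We write $\rho(\sigma)=T[u,v]$.
\end{definition}

Note that $S\cap\rho(\sigma)=\emptyset$. There are at most $2(\deg_T(x)+1)$ choices at a vertex $x$, so the number of states is $O(2^\ell n^2)$.

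For the rest of Section~\ref{sec:structure}, assume that the trees of $F$ have distinct colours. Let $i\in[m]$. A vertex of $P$ is \emph{$i$-early} if it is not on $P[u_i,v_i]$, and \emph{$i$-late} if it is an inner vertex of $P[u_i,v_i]$. The \emph{$i$-parts} are the trees of $F$ other than $T_i$, together with the branches of $T_i$ at $u_i$ and at $v_i$. Every $i$-part is a component of $F-\{u_i,v_i\}$.

\begin{lemma}\label{lem:parts}
Every $i$-early or $i$-late vertex of $F$ lies in an $i$-part. No $i$-part contains both an $i$-early and an $i$-late vertex.
\end{lemma}

\begin{proof}
The only component of $F-\{u_i,v_i\}$ that is not an $i$-part is the one containing the inner vertices of $\rho_i$, if there are any. If it contained a vertex of $P$, then the path from $u_i$ to a nearest such vertex would be a second rung with an inner vertex on $\rho_i$. This contradicts Lemma~\ref{lem:ladder}(b).

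Suppose that an $i$-part contains vertices of both kinds, and choose such a pair at minimum distance in $F$. The path between them has no inner vertex on $P$, and it is not an edge of $P$. By Observation~\ref{obs:rung} it is a rung. Its span is not nested with $P[u_i,v_i]$, contradicting Lemma~\ref{lem:ladder}(c).
\end{proof}

Define $S_i\subseteq E^-$ as the union of the following sets.
\begin{itemize}
\item For each tree $T\ne T_i$ of $F$ that contains an $i$-early vertex, take all trees of $\T$ with colour $\chi(T)$.
\item Let $x\in\{u_i,v_i\}$. If $i>1$ and $x$ is an end of $\rho_{i-1}$, take the edges of all branches at $x$ that contain no $i$-late vertex. Otherwise, take the edges of all branches at $x$ that contain an $i$-early vertex.
\end{itemize}
By Lemma~\ref{lem:parts}, and since the trees of $F$ have distinct colours, we have the following property.
\begin{quote}
$(\ast)$ \ The set $S_i$ contains all edges of each $i$-part that has an $i$-early vertex, and no edge of an $i$-part that has an $i$-late vertex.
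\end{quote}

Call $i\in[m]$ a \emph{checkpoint} if $i\in\{1,m\}$, or if no vertex is an end of all three of $\rho_{i-1}$, $\rho_i$ and $\rho_{i+1}$.

\begin{lemma}\label{lem:past}
Let $i\in[m]$.
\begin{description}
\item[(a)] The set $S_i$ contains every negative edge of $P\setminus P[u_i,v_i]$ and no edge of $P[u_i,v_i]$.
\item[(b)] If $i<j\le m$, then $S_i\cup\rho_i\subseteq S_j$.
\item[(c)] If $i$ is a checkpoint, then $\sigma_i=(u_i,v_i,S_i)$ is a state.
\end{description}
\end{lemma}

\begin{proof}
(a) Every edge of $P\setminus P[u_i,v_i]$ has an $i$-early end. Every negative edge of $P[u_i,v_i]$ has an $i$-late end, because this path has positive weight and so is not a single negative edge. Now apply Lemma~\ref{lem:parts} and $(\ast)$.

(b) It suffices to treat $j=i+1$. Some end of $\rho_i$ is $j$-early, and neither $u_j$ nor $v_j$ is an inner vertex of $\rho_i$. So all edges of $\rho_i$ are edges of the $j$-part containing that end, and $\rho_i\subseteq S_j$ by $(\ast)$.

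Let $T\ne T_i$ be a tree of $F$ with an $i$-early vertex. Then $T$ has no $i$-late vertex, whereas one end of $\rho_j$ is $i$-late. Hence $T\ne T_j$. As $i$-early vertices are $j$-early, all trees of colour $\chi(T)$ belong to $S_j$.

Finally, let $B$ be a branch at $x\in\{u_i,v_i\}$ whose edges belong to $S_i$. It has no $i$-late vertex, so it contains neither $u_j$ nor $v_j$. If $x\notin\{u_j,v_j\}$, then $x$ is $j$-early, and $B$ lies in the $j$-part containing $x$. Its edges then belong to $S_j$ by $(\ast)$. If $x\in\{u_j,v_j\}$, then $T_j=T_i$, and $B$ is also a branch at $x$ with respect to $u_j$ and $v_j$. It has no $j$-late vertex, and $x$ is an end of $\rho_{j-1}$. So its edges belong to $S_j$ by definition.

(c) The colour $\chi(T_i)$ is not among those selected for $S_i$. It remains to count branches at $x\in\{u_i,v_i\}$. If a branch at $x$ meets $P$, let $z$ be a vertex of $P$ in it that is nearest to $x$. By Observation~\ref{obs:rung}, $T_i[x,z]$ is an edge of $P$ or a rung.

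Suppose first that $i=1$ or that $x$ is not an end of $\rho_{i-1}$. By the order of the rungs, no rung of index smaller than $i$ ends at $x$. So no rung joins $x$ to an $i$-early vertex. If a branch at $x$ has an $i$-early vertex, then its vertex $z$ is $i$-early by Lemma~\ref{lem:parts}, and $xz$ must be an edge of $P$. At most one edge of $P$ joins $x$ to an $i$-early vertex. Hence $S_i$ includes at most one branch at $x$.

Suppose now that $x$ is an end of $\rho_{i-1}$. As $i$ is a checkpoint, no rung of index larger than $i$ ends at $x$. By the symmetric argument, at most one branch at $x$ has an $i$-late vertex. Hence $S_i$ includes all but at most one of the branches at $x$.
\end{proof}

\subsection{Between Consecutive Checkpoints}\label{sec:between}

\begin{definition}[\bf Tame]
A path or linkage is \emph{tame} if, after we disregard at most four of its runs, the remaining runs have distinct colours.
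\end{definition}

For $0\le i<j\le m$, let $L_{ij}=P[u_i,u_j]\cup P[v_i,v_j]$. This is a linkage from $\{u_i,v_i\}$ to $\{u_j,v_j\}$.

\begin{lemma}\label{lem:tame}
The path $P[u_m,v_m]$ and the linkages $L_{i,i+1}$ for $0\le i<m$ are tame. If $i<j$ are consecutive checkpoints and $j>i+1$, then $\rho_i$ and $\rho_j$ have a common end.
\end{lemma}

\begin{proof}
Each object in the first statement consists of at most two subpaths of $P$, and no rung ends at an inner vertex of these subpaths. Disregard the at most four runs that contain an end of one of the subpaths. Each remaining run $\tau$ is a run of $P$ and contains no end of a rung. If its tree contained a vertex of $P$ outside $\tau$, then a shortest path in the tree from $\tau$ to such a vertex would be a rung, by Observation~\ref{obs:rung} and the maximality of $\tau$. This is impossible. So the remaining runs lie in distinct trees of $F$ and have distinct colours.

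For the second statement, let $i<a<j$. The rungs $\rho_{a-1},\rho_a,\rho_{a+1}$ have a common end $x_a$. Two distinct rungs have at most one common end, so $x_a=x_{a+1}$ whenever $a+1<j$. Thus $x_{i+1}=x_{j-1}$ is an end of both $\rho_i$ and $\rho_j$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

We first give subroutines for tame paths and linkages. We then combine their outputs by dynamic programming over the states.

\subsection{Finding Tame Paths and Linkages}

\begin{lemma}\label{lem:orient}
For a forest with at most $n$ vertices, we can construct in polynomial time $q=O(\log^2n)$ orientations such that every path, traversed in either direction, is a directed path in one of them.
\end{lemma}

\begin{proof}
We use the centroid decomposition. The \emph{clusters} of level~1 are the trees of the forest. In each cluster $Z$, choose a centre $z$ such that every component of $Z-z$ has at most half as many vertices as $Z$. These components are the clusters of the next level. Label the components of $Z-z$ by distinct binary strings of length $\lceil\log_2n\rceil$. There are $O(\log n)$ levels, and the clusters of one level are disjoint.

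For every level, position $b$ and digit $d$, define an orientation as follows. In each cluster $Z$ of that level, consider each component of $Z-z$ together with the edge joining it to $z$. Direct these edges towards $z$ if the label of the component has digit $d$ in position $b$, and away from $z$ otherwise. Direct all other edges arbitrarily.

Given a path, take the smallest cluster $Z$ containing it. The path passes through the centre $z$. It arrives through one component of $Z-z$ and leaves through a different one, where either may be absent. Choose $b$ and $d$ so that the first label has digit $d$ in position $b$ and the second does not.
\end{proof}

\begin{lemma}\label{lem:sub}
For a given colouring, there are two procedures with the following properties. Each takes a subgraph $H$ of $G$ and runs in $(\log n)^{O(\ell)}n^{O(1)}$ time.
\begin{description}
\item[(a)] $\Link(H,X,Y)$ returns either nothing or a linkage in $H$ from the pair $X$ to the pair $Y$. Suppose that $L$ is such a linkage, and that $L$ is tame or $X\cap Y\neq\emptyset$. Then it returns a linkage of weight at most $w(L)$.
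\item[(b)] $\PPath(H,x,y,\pi)$, for $x\neq y$, returns either nothing or an $(x,y)$-path in $H$ of parity $\pi$. If $L$ is a tame path of this kind, then it returns a path of weight at most $w(L)$.
\end{description}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:orient} to the negative forest of $G$, and fix a proper $2$-colouring $\kappa\colon V\to\{0,1\}$ of that forest. A \emph{template} gives each negative edge a direction and a bit, as follows. For each colour, choose one of the $q$ orientations and one bit, and apply them to all edges of that colour. Then choose at most four edge-disjoint directed paths in the forest, with one bit each, and let these choices override the earlier ones on their edges. If an edge is directed from $a$ to $b$ and has bit $\varepsilon$, its \emph{prescribed parity} is $\kappa(a)+\varepsilon \pmod 2$. There are $(2q)^\ell\cdot O(n^8)$ templates.

Let $L$ be a tame path or linkage, and number the edges of each of its paths $1,2,\dots$ from the start. Along a run, both the parity of the number and the value of $\kappa$ at the tail alternate. Hence some template \emph{fits} $L$: each negative edge of $L$ is directed as $L$ traverses it, and its number has the prescribed parity.

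(a) If $x\in X\cap Y$, then one path of every linkage is the single vertex $x$. An optimal second path is a shortest path in the conservative graph $H-x$.

Otherwise we try every template. Direct the negative edges of $H$ as the template says, and the other edges both ways. A directed cycle is either a cycle of $G$ or a non-negative edge taken twice, so its weight is non-negative. Compute a minimum-cost flow of value two from $X$ to $Y$ with unit vertex capacities, and discard its cycles. This gives a lightest linkage consistent with the directions. Return the best result over all templates. A template that fits $L$ yields weight at most $w(L)$.

(b) We may assume that $\pi$ is odd, since otherwise we can attach a pendant edge of weight zero to $y$ and let its new end play the role of $y$. For each template we use the construction of~\cite{JKMPSY}. Let $H_1$ be a copy of $H$ and let $H_0$ be a copy of $H-\{x,y\}$. In $H_p$, delete the negative edges whose prescribed parity is not $p$. Join the two copies of each vertex outside $\{x,y\}$ by an edge of weight zero.

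If the template fits $L$, put the odd-numbered edges of $L$ in $H_1$ and the even-numbered ones in $H_0$, and match the two copies of each vertex outside $L$ to each other. This is a perfect matching of weight $w(L)$.

Conversely, project any perfect matching to $H$. In the projection, $x$ and $y$ have degree one and all other vertices have degree zero or two. So the projection consists of an $(x,y)$-path, cycles, and doubled edges. The path alternates between the two copies, starting and ending in $H_1$, so it is odd. The cycles have non-negative weight. So do the doubled edges, because a negative edge has at most one copy. Hence the path weighs no more than the matching. We compute a minimum-weight perfect matching for each template and return the best path found.
\end{proof}

\subsection{Climbing the Ladder}

For a fixed colouring, the following algorithm stores at most one linkage $Q(\sigma)$ for each state $\sigma$. A candidate is skipped if a subroutine returns nothing or if one of its terminals has been deleted.

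\begin{description}
\item[Step 1.] Record the path $\PPath(G,s,t,\mathrm{odd})$.

\item[Step 2.] Process the states $\sigma=(u,v,S)$ in non-decreasing order of $|S|$. Let $Q(\sigma)$ be a lightest one among the following candidates, and leave it undefined if there is none.
\begin{description}
\item[(a)] The linkage $\Link(G_S,\{s,t\},\{u,v\})$.
\item[(b)] One candidate for each state $\sigma'=(u',v',S')$ such that $S'\cup\rho(\sigma')\subseteq S$ and $Q(\sigma')$ is defined. Put $\rho'=\rho(\sigma')$. Obtain $H$ from $G_{S\setminus(S'\cup\rho')}$ by deleting the inner vertices of $\rho'$, and let $L=\Link(H,\{u',v'\},\{u,v\})$. The candidate is given by Lemma~\ref{lem:glue}(a), applied to $\rho'$, $Q(\sigma')$ and $W=L\cup\rho'$.
\end{description}

\item[Step 3.] For each state $\sigma=(u,v,S)$ with $Q(\sigma)$ defined, put $\rho=\rho(\sigma)$. Obtain $H$ from $G$ by deleting the edges of $S\cup\rho$ and the inner vertices of $\rho$. Let $L=\PPath(H,u,v,\pi)$, where $\pi$ is the parity of $|\rho|+1$. Record the path given by Lemma~\ref{lem:glue}(b), applied to $\rho$, $Q(\sigma)$ and $W=L\cup\rho$.

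\item[Step 4.] Return a lightest recorded path.
\end{description}

\begin{lemma}\label{lem:sound}
The algorithm is well defined. Whenever $Q(u,v,S)$ is defined, it is a linkage from $\{s,t\}$ to $\{u,v\}$ whose negative edges lie in $S$. Every recorded path is an odd $(s,t)$-path.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The candidate in Step~2(a) has the stated form. In Step~2(b) we have $|S'|<|S|$, since $\rho'$ is non-empty and disjoint from $S'$. So $\sigma'$ has already been processed. The linkage $L$ avoids the edges and the inner vertices of $\rho'$, so $W$ is a $(u,v)$-path containing $\rho'$. No edge of $W$ lies in $S'$, so $W$ shares no negative edge with $Q(\sigma')$. Thus Lemma~\ref{lem:glue}(a) applies. Its output lies in $Q(\sigma')\cup W$, all of whose negative edges are in $S$.

In Step~3, $W$ is an odd cycle that contains $\rho$ and has no edge in $S$. Hence Lemma~\ref{lem:glue}(b) applies.
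\end{proof}

\begin{lemma}\label{lem:complete}
Let $P$ and $F$ be as in Section~\ref{sec:ladder}. If the trees of $F$ have distinct colours, then the algorithm records a path of weight at most $w(P)$.
\end{lemma}

\begin{proof}
If $m=0$, then $P$ is tame by Lemma~\ref{lem:tame}, and Step~1 suffices. Let $m\ge1$. By Lemma~\ref{lem:past}(c), every checkpoint $j$ gives a state $\sigma_j$. We show by induction over the checkpoints that $Q(\sigma_j)$ is defined and
\begin{equation}\label{eq:invariant}
w(Q(\sigma_j))\le w(L_{0j}).
\end{equation}
The linkage $L_{01}$ is tame, and it lies in $G_{S_1}$ by Lemma~\ref{lem:past}(a). So Step~2(a) gives~\eqref{eq:invariant} for $j=1$.

Let $i<j$ be consecutive checkpoints. By Lemma~\ref{lem:past}(b), Step~2(b) considers the pair $\sigma'=\sigma_i$ and $\sigma=\sigma_j$. By Lemma~\ref{lem:past}(a), the negative edges of $L_{ij}$ lie in $S_j\setminus S_i$. Being part of $P$, the linkage $L_{ij}$ avoids the edges and the inner vertices of $\rho_i$. So it lies in the graph $H$ of that step. By Lemma~\ref{lem:tame}, it is tame or its two terminal pairs intersect. Hence \Link{} returns a linkage of weight at most $w(L_{ij})$. By Lemma~\ref{lem:glue}(a), the resulting candidate has weight at most
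\[
w(Q(\sigma_i))+w(L_{ij})\le w(L_{0i})+w(L_{ij})=w(L_{0j}).
\]
This proves~\eqref{eq:invariant}.

Now consider Step~3 for $\sigma_m$. The path $P[u_m,v_m]$ is tame, and it lies in $H$ by Lemma~\ref{lem:past}(a). It has parity $\pi$ by Lemma~\ref{lem:ladder}(a). So the recorded path has weight at most $w(L_{0m})+w(P[u_m,v_m])=w(P)$.
\end{proof}

\subsection{Assembling the Parts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there are no negative edges, Step~1 alone solves the problem. Otherwise we may assume $\ell\le|\T|$. Construct $2^{O(\ell)}\log n$ colourings such that every set of at most $\ell$ trees receives distinct colours in one of them. Run the algorithm for each colouring and return the best result. Correctness follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

For each colouring there are $O(2^\ell n^2)$ states, and hence $O(4^\ell n^4)$ calls to the procedures of Lemma~\ref{lem:sub}. The total time is $(\log n)^{O(\ell)}n^{O(1)}$. The power series of $e^x$ at $x=\ln n$ gives $(\ln n)^r\le r!\,n$ for every positive integer $r$. Taking $r=O(\ell)$ yields the bound $2^{O(\ell\log\ell)}n^{O(1)}$.
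\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Replace each edge outside $R$ by a path of two edges, each with half its weight. This preserves conservativeness and the number of negative trees. A path now has the parity of its number of edges in $R$. For the even case, also attach a pendant edge of weight zero to $t$.

(b) For each edge $g$ at the given vertex, find a shortest path of the appropriate parity between the ends of $g$ in $G-g$. Deleting $g$ increases the number of negative trees by at most one.

(c) A solution is a cycle through $s$ and $t$. Try each edge $g$ at $s$ and each edge $g'\ne g$ at $t$. Apply~(a) to the ends of $g$ in $G-g$, with $R=\{g'\}$ and odd parity, and add $g$ to the resulting path.
\end{proof}

\section{Three Paths and Two Parity Constraints}\label{sec:hardness}

The idea of the reduction is to join many negative edges into one tree through a hub. The additional path, or the additional constraint, then occupies the hub and makes these connections unusable.

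\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the following problem, which is $\NP$-complete~\cite{FHW}. Given a simple digraph $D$ with $N$ vertices and distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

Construct an undirected graph $G_0$ as follows.
\begin{itemize}
\item For each vertex $a$ of $D$, create a \emph{vertex edge} $a^-a^+$ of weight $-N$.
\item For each arc $(a,b)$ of $D$, create an \emph{arc edge} $a^+b^-$ of weight $N+2$.
\item Add a hub $h$ and join it to every $a^-$ by an edge of weight $-1$.
\end{itemize}
The negative edges form one tree of diameter four.

The graph $G_0-h$ is bipartite, its sides being given by the signs, and its vertex edges form a matching. A path in it with $p$ arc edges and $r$ vertex edges has weight $(p-r)N+2p$, where $r\le p+1$. This has two consequences.
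\begin{description}
\item[(i)] If the ends of the path are distinct and have the same sign, then $p+r$ is even. So $r\le p$ and $p\ge1$, and the weight is at least $2$.
\item[(ii)] If the ends are $a^-$ and $b^+$, then $p+r$ is odd. If $r=p+1$, the path alternates and traces a directed path from $a$ to $b$ in $D$, and its weight is $2p-N$. Otherwise $r\le p-1$, and its weight is at least $N$.
\end{description}
At most half of the edges of a cycle in $G_0-h$ are vertex edges, so such a cycle has non-negative weight. A cycle through $h$ has weight at least $-2+2=0$ by~(i). Thus $G_0$ is conservative.

Let $X=\{s_1^-,t_2^+\}$ and $Y=\{t_1^+,s_2^-\}$. We claim that $D$ is a yes-instance if and only if $G_0-h$ has a linkage of negative weight from $X$ to $Y$. Two disjoint directed paths in $D$ have at most $N-2$ arcs in total, so they give a linkage of weight at most $2(N-2)-2N<0$. Conversely, consider a linkage of negative weight. By~(i), it cannot join $s_1^-$ to $s_2^-$ and $t_2^+$ to $t_1^+$. So it joins $s_1^-$ to $t_1^+$ and $s_2^-$ to $t_2^+$. By~(ii), both of its paths trace directed paths of $D$, since otherwise its weight would be at least $-N+N=0$. This proves the claim.

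All edges added below have weight $M=N(N+1)$. Since the negative edges have total weight $-M$, the graph remains conservative.

(a) Add a vertex $s$ adjacent to $h$ and to both vertices of $X$. Add a vertex $t$ adjacent to $h$ and to both vertices of $Y$. Add $k-3$ further vertices, each adjacent to $s$ and $t$ only. Both $s$ and $t$ have degree $k$, so every solution contains all $2k$ new edges. As $h$ lies on only one path, that path is $s,h,t$. The solutions therefore correspond to the linkages from $X$ to $Y$ in $G_0-h$. There is a solution of weight less than $2kM$ if and only if $D$ is a yes-instance.

(b) Starting again from $G_0$, add a vertex $x$ adjacent to $h$ and $s_1^-$, and a vertex $y$ adjacent to $t_1^+$ and $s_2^-$. Let $s=h$ and $t=t_2^+$, and let the two edge sets be $\{hx\}$ and $\{ys_2^-\}$. A feasible path starts with $h,x,s_1^-$ and contains both edges at $y$. Its remaining edges form a linkage from $X$ to $Y$ in $G_0-h$, and every such linkage arises in this way. There is a feasible path of weight less than $4M$ if and only if $D$ is a yes-instance.

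Finally, all weights are non-zero integers of absolute value $O(N^2)$. We can replace each edge $e$ by a path of $|w(e)|$ edges of weight $1$ or $-1$, according to the sign of $w(e)$. In~(b), a prescribed edge is replaced by any one edge of its path. This gives the version with weights $\pm1$.
\end{proof}

A tree of diameter at most three has a vertex cover of size at most two. The next observation therefore shows that diameter four is the threshold in part~(a). Its proof follows the fixed-parameter algorithm of~\cite{JKMPSY} for odd paths.

\begin{proposition}\label{prop:cover}
If the negative forest has a vertex cover of size $r$, then \KDP{} can be solved in $2^{O(r)}n^{O(1)}$ time, even when $k$ is part of the input.
\end{proposition}

\begin{proof}
Direct the negative edges at $s$ away from $s$, and those at $t$ towards $t$. A solution contains at most $2r$ other negative edges. By the second construction from~\cite{NSS}, we obtain $2^{O(r)}\log n$ orientations of these other edges such that one of them agrees with an optimal solution. For each orientation, direct the non-negative edges both ways. The resulting digraph has no negative cycle. Compute a minimum-cost flow of value $k$ with unit capacities on the arcs and on the vertices other than $s$ and $t$, discard its cycles, and return the best solution found.
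\end{proof}

\section{Conclusion}\label{sec:conclusion}

In conservative graphs with $c$ negative trees, a shortest path under one parity constraint can be found in $2^{O(c\log c)}n^{O(1)}$ time, and this includes the problem of two disjoint paths. Two parity constraints, or three disjoint paths, give $\NP$-hard problems already for $c=1$.

We have not optimized the polynomial factor, and for $c=1$ our method does not improve on the bound of~\cite{Schlotter}. The dependence on $c$ exceeds $2^{O(c)}$ only because of Lemma~\ref{lem:orient}. Can it be made single-exponential? Does Theorem~\ref{thm:main} extend to non-zero paths in arbitrary group-labelled graphs, which Iwata and Yamaguchi~\cite{IY} find for non-negative weights?

Our hardness proof needs a negative tree with many leaves, and it blocks a vertex rather than an edge. Two cases thus remain open for fixed $k\ge3$: openly disjoint paths when the negative edges form a single path, and edge-disjoint paths when $c$ is fixed.

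\end{document}
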